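\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\DD}{\mathcal D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sN}{\mathsf N}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sY}{\mathsf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
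\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Piecewise continuous functions of operators]{Piecewise continuous functions of self-adjoint operators: sharp regularity and trace class perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth perturbation $H$ of a self-adjoint operator $H_0$, Pushnitski and Yafaev expressed the absolutely continuous spectrum of $\theta(H)-\theta(H_0)$ through the scattering matrix, and showed that the singular spectrum is discrete away from thresholds. Their function $\theta$ has finitely many jumps and approaches its one-sided limits at the rate $|\log t|^{-\beta_0}$ with $\beta_0>2$. We find the exact ranges: the first assertion holds for $\beta_0>1/2$, the second for $\beta_0\ge1$, and each can fail outside its range. Functions of bounded variation and infinitely many jumps are also allowed. We then remove the smoothness assumption: for an arbitrary trace class perturbation, both assertions hold for the difference of spectral projections at almost every energy. The proofs rest on an exact local reduction to a finite system of difference equations.
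\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $H_0$ and $H=H_0+V$ be self-adjoint operators with a relatively compact difference. We call a real function $\theta$ \emph{piecewise continuous} if it has finite one-sided limits at every point, including $\pm\infty$, and is continuous wherever these limits agree. Its jumps
$\varkappa_\ell=\theta(\lambda_\ell+0)-\theta(\lambda_\ell-0)\ne0$
are either finite in number or tend to zero. This paper concerns the spectrum of
$$
\DD_\theta=\theta(H)-\theta(H_0).
$$

Let $\sigma_n(\lambda)$ be the eigenvalues of the scattering matrix for the pair $H_0$, $H$, and put
$$
a_{n\ell}=\tfrac12|\varkappa_\ell|\,|\sigma_n(\lambda_\ell)-1|.
$$
The points $0$ and $\pm a_{n\ell}$ are called \emph{thresholds}; they form a closed countable set. A.~Pushnitski and D.~Yafaev \cite[Theorem~7.2]{PY} established the following two assertions.
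\begin{enumerate}[\rm(A)]
\item The absolutely continuous (a.c.) part of $\DD_\theta$ is unitarily equivalent to multiplication by the independent variable in $\bigoplus_{\ell,n}L^2(-a_{n\ell},a_{n\ell})$.
\item The operator $\DD_\theta$ has no singular continuous spectrum. Outside the set of thresholds, its eigenvalues have finite multiplicities and no accumulation points.
\end{enumerate}
They assumed that the pair $H_0$, $H$ satisfies the hypotheses of smooth scattering theory, that the number of jumps is finite, and that
\begin{equation}\label{log}
\theta(\lambda_\ell\pm t)-\theta(\lambda_\ell\pm0)=O(|\log t|^{-\beta_0}),\qquad t\to+0,
\end{equation}
with $\beta_0>2$.

Our first aim is to find the true range of $\beta_0$. For the same pairs of operators, we prove that \emph{{\rm(A)} holds if $\beta_0>1/2$, and {\rm(B)} holds if $\beta_0\ge1$.} Neither range can be enlarged. For $\beta_0=1/2$ the a.c.\ spectrum may disappear, and for every $\beta_0<1$ the eigenvalues may be dense in an interval. In fact no rate of convergence is needed, only a summability condition on the oscillation of $\theta$ over successive scales. In particular, \eqref{log} may be replaced in both assertions by the condition that $\theta$ has bounded variation. The set of jumps may be infinite.

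Our second aim is to dispense with the smoothness of the perturbation. We prove that \emph{if $V$ is any trace class operator, then for almost every $\lambda$ both {\rm(A)} and {\rm(B)} hold for the difference of the spectral projections of $H$ and $H_0$ associated with $(-\infty,\lambda)$.} Nothing is assumed about $H_0$. The same set of full measure serves for a large class of functions $\theta$.

The precise statements are Theorems~\ref{main1}, \ref{main2} and \ref{main3}. We do not extend the results of \cite{PY} on the limiting absorption principle and on wave operators. Our counterexample to (B) concerns eigenvalues, and we leave open whether singular continuous spectrum can occur for $1/2<\beta_0<1$.

\subsection{Main ideas of the approach}
In the variable $x=-\log|\lambda-\lambda_\ell|$, the operator $\DD_\theta$ resembles a non-local operator on a half-line whose coefficients have limits as $x\to\infty$. Condition \eqref{log} says that they converge at the rate $x^{-\beta_0}$. For $\beta_0\le1$, and in the trace class case, this is a long-range problem. For this reason we do not compare $\DD_\theta$ with a fixed model through wave operators.

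Instead we work near a point $\mu_0$ which is not a threshold. There the equation $\DD_\theta f=zf$ has only finitely many oscillating modes, one incoming and one outgoing for each $a_{n\ell}>|\mu_0|$. We show that their amplitudes satisfy an exact recursion $\alpha_{n+1}=M_n(z)\alpha_n$ with holomorphic matrices $M_n$, and that this recursion determines the spectral type of $\DD_\theta$. The coupling between incoming and outgoing modes is bounded by the local variation of the coefficients. Methods developed for one-dimensional Schr\"odinger operators then become available.

For trace class perturbations this variation is square summable at almost every energy. That suffices for (A), but not for (B). To obtain (B), we move the point of discontinuity into the upper half-plane. The coefficients depend on this point harmonically, and so the fourth power of the norm of $M_{N-1}\cdots M_0$ is superharmonic up to a controllable error. This bounds its boundary values almost everywhere.

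\subsection{History}
The a.c.\ spectrum of a difference of spectral projections was computed in an example by V.~Kostrykin and K.~Makarov \cite{KM}. Its relation to the scattering matrix was found in \cite{P1} under combined trace class and smoothness assumptions. The smooth theory was developed in \cite{PY0,PY}. For Hankel operators with finitely many jumps, the analogues of (A) and (B) were proved in \cite{PYH} for $\beta_0>1$ and $\beta_0>2$, respectively. For general trace class perturbations, the closest result known to us is the description of the \emph{essential} spectrum at almost every energy in \cite{P2}. Rank one perturbations were also studied by C.~Uebersohn \cite{U}.

The analogy between Hankel and Schr\"odinger operators goes back to J.~Howland \cite{H}, and our critical exponents are those of the Schr\"odinger theory. We borrow several ideas from that theory. The stability of the a.c.\ spectrum under $L^2$ potentials is due to P.~Deift and R.~Killip \cite{DK}. Lemma~\ref{entropy} is a matrix variant of its localization in energy \cite{Kil} and of its extension to square summable variation by S.~Denisov \cite{D}; see also \cite{KS}. Lemma~\ref{growth} is an estimate in the spirit of \cite{JL}. The multiscale argument in Lemma~\ref{coulomb} is adapted from A.~Kiselev's treatment of Coulomb decay \cite{Kis}. Fourth moments of transfer matrices were used for random decaying potentials in \cite{KLS}. Our counterexamples are modelled on \cite{KLS,N,S}, and one step uses an argument of S.~Khrushchev \cite{Kh}.

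\subsection{The structure of the paper}
Section~\ref{s2} contains the assumptions on $H_0$ and $H$ and some preliminary estimates. Difference equations are studied in Section~\ref{s3}. In Section~\ref{s4} we attach such an equation to every small perturbation of a model operator. The connection with $\DD_\theta$ is made in Section~\ref{s5}. The main theorems are stated and proved in Section~\ref{s6}.

\subsection{Notation}
Hilbert spaces are separable, and inner products are linear in the first argument. The resolvents and spectral measures of $H_0$, $H$ are $R_0$, $R$ and $E_0$, $E$. The Hilbert--Schmidt norm is $\|\cdot\|_2$. For a holomorphic operator function $F$ we put $F^\sharp(z)=F(\bar z)^*$. Multiplication by the indicators of $[x,x+1)$, $(x,\infty)$ and $\R_\pm$ is denoted by $\chi_x$, $\chi_{>x}$ and $\chi_\pm$. Positive constants $C$, $c$ may change from line to line.

\section{The operators $H_0$ and $H$. Generalities}\label{s2}

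Here we fix the setting and show that functions of $H$ couple different scales near a regular point only weakly.

\subsection{Regular points}
Throughout, $V=G^*V_0G$, where $G:\cH\to\mathcal K$ and $V_0=V_0^*$ are bounded and $G(|H_0|+I)^{-1/2}$ is compact. For non-real $\zeta$ put
$$
T(\zeta)=GR_0(\zeta)G^*,\qquad Y(\zeta)=V_0(I+T(\zeta)V_0)^{-1}.
$$
Then
\begin{equation}\label{res}
R(\zeta)-R_0(\zeta)=-R_0(\zeta)G^*Y(\zeta)GR_0(\zeta).
\end{equation}
We use the fact that $\DD_\eta$ is compact whenever $\eta$ is continuous and has finite limits at $\pm\infty$; see \cite[Lemma~7.11]{PY}.

\begin{definition}
A point $\lambda\in\R$ is \emph{regular} if $T(\lambda+i0)=\lim_{t\to+0}T(\lambda+it)$ exists in norm and $I+T(\lambda+i0)V_0$ is invertible.
\end{definition}

At a regular point set
$$
S(\lambda)=I-2iFY(\lambda+i0)F,\qquad F=(\Im T(\lambda+i0))^{1/2}.
$$
The operator $S(\lambda)-I$ is compact, and $S(\lambda)$ is unitary because $Y-Y^*=-2iYF^2Y^*$. We define $\sigma_n(\lambda)$ as its eigenvalues. This is the stationary formula for the scattering matrix in both the smooth and the trace class theories, up to unitary equivalence and the eigenvalue $1$; see \cite{Y} and \cite[Proposition~2.8]{PY}.

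We measure regularity at $\lambda$ by the sequences
\begin{align*}
\omega_j(\theta,\lambda)&=\sup\big(|\theta(\lambda+t)-\theta(\lambda+s)|+|\theta(\lambda-t)-\theta(\lambda-s)|\big),\\
\omega_j(T,\lambda)&=\sup\, t\|T'(\lambda+it)\|,\qquad j\ge0,
\end{align*}
where the suprema are over $t,s\in[e^{-j-1},e^{-j}]$.

Replace $G$ by $|V_0|^{1/2}G$ and $V_0$ by $\sign V_0$, with $\sign0=1$. This changes $T$ into $|V_0|^{1/2}T|V_0|^{1/2}$ and preserves the regularity of a point, all our conditions on $\omega_j(T,\lambda)$, and the eigenvalues $\sigma_n\ne1$. So in the proofs we assume that $V_0^2=I$, and hence $Y=(V_0+T)^{-1}$.

\subsection{Smooth and trace class perturbations}\label{s22}
Under the hypotheses of \cite{PY}, the points where jumps are permitted are regular, and $T$ is H\"older continuous near them up to the real axis \cite[Proposition~2.4]{PY}. By Cauchy's estimate, $\omega_j(T,\lambda)$ then decays exponentially. In the trace class case we have the following substitute. The determinant argument is classical; see \cite[\S6.1]{Y}.

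\begin{lemma}\label{trace}
Let $V$ be trace class, $G=|V|^{1/2}$ and $V_0=\sign V$. There is a bounded holomorphic function $\varphi$ without zeros in $\C_+$ such that $\varphi T$ is bounded and
\begin{equation}\label{LP}
\iint_\Omega\big(\|(\varphi T)'\|^2+|\varphi'|^2\big)\Im\zeta\,dA(\zeta)<\infty
\end{equation}
for all bounded $\Omega\subset\C_+$, where $dA$ is the area measure. Almost every $\lambda$ has the following properties: $T$ and $1/\varphi$ have finite non-tangential limits at $\lambda$, the point $\lambda$ is regular, and $\omega(T,\lambda)\in\ell^2$.
\end{lemma}

\begin{proof}
Put $\varphi=1/\det(I-iT)$. Then
$|\varphi|^{-2}=\det(I+2\Im T+T^*T)\ge1+\|T\|_2^2$.
After division by $\zeta+i$, the functions $\varphi$ and $\varphi T$ belong to the scalar and to the Hilbert--Schmidt valued Hardy class $H^2$. Plancherel's theorem gives \eqref{LP}. The non-tangential limits exist a.e., and that of $\varphi$ is non-zero a.e. The same applies to $GRG^*$, and $(I+TV_0)^{-1}=I-GRG^*V_0$, so a.e.\ point is regular. By \eqref{LP} and Fubini's theorem, for a.e.\ $\lambda$ the function $\|T'\|^2$ is integrable over a truncated cone with vertex $\lambda$. The mean value inequality now gives $\omega(T,\lambda)\in\ell^2$.
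\end{proof}

\subsection{Local operators}
Let $\lambda$ be regular. Both $T$ and $GRG^*=T-TYT$ are bounded on the segment $(\lambda,\lambda+i]$. Taking imaginary parts, we get
\begin{equation}\label{carleson}
\|GE_0([\lambda-t,\lambda+t])\|^2+\|GE([\lambda-t,\lambda+t])\|^2\le Ct.
\end{equation}
In particular, $\Ker(H_0-\lambda)=\Ker(H-\lambda)\subset\Ker G$. Removing this subspace affects only the kernel of $\DD_\theta$. We therefore assume that the jump points are not eigenvalues of $H_0$ or $H$.

Let $\Delta_0=\{\lambda':|\lambda'-\lambda|>e^{-1}\}$ and $\Delta_j=\{\lambda':e^{-j-1}<|\lambda'-\lambda|\le e^{-j}\}$ for $j\ge1$. In $\cH$ we write $\chi_j=E_0(\Delta_j)$. These projections depend on $\lambda$, and they play the same role as the projections $\chi_j$ in spaces of functions of $x$.

Let $w>0$ be a bounded function on $\R$ with $w(x)\le w(x')(1+|x-x'|)^2$. For an operator $A$ between spaces of either kind, we write $A=O(w)$ if
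$$
\|\chi_jA\chi_k\|\le Cw(j)e^{-c|j-k|}.
$$
We call $A$ \emph{local} if this holds with $w=1$, and \emph{negligible} if $\|\chi_jA\chi_k\|\le Ce^{-c(|j|+|k|)}$. Each of these classes is preserved by adjoints and by multiplication by local operators.

The inverse of an invertible local operator is local, by the Combes--Thomas argument. Indeed, conjugation by $\sum_je^{b\min(j,N)}\chi_j$ changes $A$ by $O(|b|)$ in norm for small real $b$, uniformly in $N$, so the conjugated inverse stays bounded.

\begin{lemma}\label{local}
For every bounded Borel function $\eta$, the operator $\DD_\eta$ is local. If the oscillation of $\eta$ on $\Delta_j\cup\Delta_{j+1}$ is at most $Cw(j)$, then $\DD_\eta=O(w)$. If it is at most $Ce^{-cj}$, then $\DD_\eta$ is negligible.
\end{lemma}

\begin{proof}
Let $Q=E_0(\Delta_j)E(\Delta_k)$ with $k\ge j+2$. The identity
$$
(H_0-\lambda)Q=Q(H-\lambda)E(\Delta_k)-E_0(\Delta_j)VE(\Delta_k)
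$$
and \eqref{carleson} give $(e^{-j-1}-e^{-k})\|Q\|\le Ce^{-(j+k)/2}$. By symmetry, $\|Q\|\le Ce^{-|j-k|/2}$ for all $j,k$. Since $\DD_\eta=\DD_{\eta-b}$ for every constant $b$,
$$
\|\chi_j\DD_\eta\chi_k\|\le C\sum_ie^{-|i-j|/2-|i-k|/2}\sup_{\Delta_i}|\eta-b|.
$$
For the three assertions take as $b$, respectively, zero, a value of $\eta$ on $\Delta_j$, and the limit of $\eta$ at $\lambda$.
\end{proof}

\section{Systems of difference equations}\label{s3}

This section is independent of the operators $H_0$ and $H$. Its results are Lemmas~\ref{entropy} and~\ref{coulomb}, which will yield (A) and (B), respectively.

\subsection{The reflection coefficient}
Let $\delta$ be a bounded open interval, $0<y_0\le1$, and $\cO=\{z=\mu+iy:\mu\in\delta,\ |y|<y_0\}$. Let $\cO_+=\cO\cap\C_+$. We write vectors in $\C^m\oplus\C^m$ as $\alpha=(\alpha^+,\alpha^-)$, denote the blocks of a matrix $M$ by $M^{ij}$, and put $J=\diag(I,-I)$. The trivial case $m=0$ is allowed.

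\begin{definition}
A \emph{system} on $\cO$ is a sequence of $2m\times2m$ matrix functions $M_n$, $n\ge0$, holomorphic and uniformly bounded in a fixed neighbourhood of $\overline\cO$, such that on $\overline\cO$
\begin{gather}
M_n^\sharp JM_n=J,\qquad J-M_n(z)^*JM_n(z)\ge cy\quad\text{for }y\ge0,\label{sys}\\
\|(M_n^{11})^{-1}\|\le2,\qquad v_n:=\sup_{\cO}\big(\|M_n^{12}\|+\|M_n^{21}\|\big)\le1/4.\notag
\end{gather}
A \emph{solution} is a sequence satisfying $\alpha_{n+1}=M_n(z)\alpha_n$. We put $M_{n,N}=M_{N-1}\cdots M_n$.
\end{definition}

Let $y\ge0$ and $n\le N$. By \eqref{sys}, a non-zero solution with $\alpha_N^-=0$ has $(J\alpha_n,\alpha_n)>0$. Such solutions are therefore described by a relation $\alpha_n^-=r_n^N(z)\alpha_n^+$, where $r_n^N$ is holomorphic near $\overline{\cO_+}$ and $\|r_n^N\|<1$. Write $r^N=r_0^N$. For $N\ge1$ we have $1-\|r^N\|^2\ge cy$.

Let $r$ be a locally uniform limit in $\cO_+$ of a subsequence of $r^N$. A solution starting on the graph of $r(z)$ has $(J\alpha_n,\alpha_n)\ge0$ for all $n$, and hence
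\begin{equation}\label{l2}
cy\sum_{n\ge0}|\alpha_n|^2\le(J\alpha_0,\alpha_0).
\end{equation}
Conversely, every $\ell^2$ solution satisfies \eqref{l2}, so these solutions form a space of dimension at most $m$. Thus \emph{a solution belongs to $\ell^2$ if and only if $\alpha_0^-=r(z)\alpha_0^+$}, and the whole sequence $r^N$ converges to $r$. We call $r$ the \emph{reflection coefficient}.

We note that
\begin{equation}\label{almost}
M_n^\sharp M_n-I=M_n^\sharp J[J,M_n],
\end{equation}
so that $\|M_n(\mu)\|\le1+Cv_n$ for real $\mu$. A $J$-unitary matrix is a direct sum of hyperbolic rotations, up to block diagonal unitary factors. Hence, on the real axis,
\begin{equation}\label{tanh}
\|M_{n,N}^{-1}\|=\|M_{n,N}\|,\qquad \|r_n^N\|=\tanh\log\|M_{n,N}\|.
\end{equation}

\subsection{Square summable coupling}

\begin{lemma}\label{entropy}
For every compact interval $\delta'\subset\delta$ and all $n<N$,
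\begin{equation}\label{ent}
-\int_{\delta'}\log\det\big(I-(r_n^N)^*r_n^N\big)\,d\mu\le C\sum_{j=n}^{N-1}v_j^2.
\end{equation}
If $v\in\ell^2$, then $\|r(\mu+i0)\|<1$ for a.e.\ $\mu\in\delta$.
\end{lemma}

\begin{proof}
Write $r_j=r_j^N$, and let all sums run over $n\le j<N$. We have
$$
r_{j+1}(M_j^{11}+M_j^{12}r_j)=M_j^{21}+M_j^{22}r_j.
$$
The diagonal blocks of the inequality in \eqref{sys} give $\|M_j^{11}\|\le1+\|M_j^{21}\|$ and $(M_j^{22})^*M_j^{22}\ge1+cy$. Therefore
\begin{equation}\label{riccati}
\|r_j\|\le(1+cy)^{-1/2}\|r_{j+1}\|+2v_j.
\end{equation}
As $r_N=0$, Young's inequality yields $\sum\|r_j\|^2\le Cy^{-2}\sum v_j^2$. Consequently the function
$$
g=\sum\tr\log\big(I+(M_j^{11})^{-1}M_j^{12}r_j\big),
$$
which is holomorphic near $\overline{\cO_+}$, satisfies $|g|\le Cy^{-1}\sum v_j^2$. It has a second primitive bounded by $C\sum v_j^2$ on $\overline{\cO_+}$. Two integrations by parts give $|\int\phi g\,d\mu|\le C_\phi\sum v_j^2$ for $\phi\in C_0^\infty(\delta)$.

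On the real axis $(J\alpha_j,\alpha_j)$ is independent of $j$. Hence $I-r_n^*r_n=A^*A$, where $A$ is the ordered product of the matrices $M_j^{11}+M_j^{12}r_j$. Also $(M_j^{11})^*M_j^{11}\ge I$ there. It follows that
$$
0\le-\log\det(I-r_n^*r_n)\le-2\Re g.
$$
Taking $\phi\ge0$ with $\phi=1$ on $\delta'$, we obtain \eqref{ent}.

The functions $r^N$ are bounded and converge in $\cO_+$, so their boundary values converge weakly in $L^2(\delta')$ to $r(\cdot+i0)$. The function
$-\log\det(I-r^*r)=-\log\det\left(\begin{smallmatrix}I&r\\ r^*&I\end{smallmatrix}\right)$
is convex, non-negative and lower semicontinuous on contractions. By Mazur's and Fatou's lemmas, its integral over $\delta'$ remains finite in the limit.
\end{proof}

\subsection{Coupling of order $1/n$}

\begin{lemma}\label{growth}
Let $\mu+iy\in\cO_+$ and $\Theta=\max_{n\le1/y}\|M_{0,n}(\mu)\|$. Then $1-\|r(\mu+iy)\|\ge c\,\Theta^{-2}$.
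\end{lemma}

\begin{proof}
Take an $\ell^2$ solution at $z=\mu+iy$ with $|\alpha_0^+|=1$. We have
$$
\alpha_0=M_{0,n}(\mu)^{-1}\alpha_n-\sum_{j<n}M_{0,j+1}(\mu)^{-1}\big(M_j(z)-M_j(\mu)\big)\alpha_j.
$$
Averaging over $0\le n\le1/y$ gives
$1\le C\Theta y\sum_{j\le1/y}|\alpha_j|\le C\Theta\,(y\sum|\alpha_j|^2)^{1/2}$.
It remains to use \eqref{l2}.
\end{proof}

\begin{lemma}\label{coulomb}
Consider finitely many systems on $\cO$, each of which satisfies $v\in\ell^1$ or $v_n=O(1/n)$. Let $r$ be the direct sum of their reflection coefficients, and let $\delta'\subset\delta$ be a compact interval. There is a finite set $\mathcal E$ with the following property. If a finite measure $\rho$ on $\delta'$ satisfies
\begin{equation}\label{meas}
\rho([\mu-y,\mu+y])\le\frac{C_\rho\, y}{1-\|r(\mu+iy)\|},\qquad \mu\in\supp\rho,\quad0<y<y_0,
\end{equation}
then its singular part is supported on $\mathcal E$.
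\end{lemma}

\begin{proof}
1. Let $f_k(\mu)$ be the sum of $\log\|M_{2^k,2^{k+1}}(\mu)\|$ over the systems with $v_n=O(1/n)$, and let $F_k=\sum_{i<k}f_i$. By \eqref{almost}, for these systems all products within a dyadic block of indices are uniformly bounded on $\delta$. For the other systems all products are bounded. Hence $0\le f_k\le C$, the Lipschitz constant of $f_k$ is at most $C2^k$, and Lemma~\ref{growth} gives
\begin{equation}\label{meas2}
\rho([\mu-2^{-k},\mu+2^{-k}])\le C_\rho2^{-k}e^{2F_k(\mu)},\qquad\mu\in\supp\rho.
\end{equation}

By \eqref{tanh} and \eqref{ent}, the integral of $f_k^2$ over a neighbourhood of $\delta'$ is at most $C2^{-k}$. Suppose that $\mu_1,\dots,\mu_N\in\delta'$ are $2^{-k}$-separated. Then $f_k\ge f_k(\mu_n)/2$ on disjoint intervals of lengths $c2^{-k}f_k(\mu_n)$. Therefore
\begin{equation}\label{sieve}
\sum_nf_k(\mu_n)^3\le C,\qquad\sum_nf_k(\mu_n)\le CN^{2/3}.
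\end{equation}

2. Fix an integer $p\ge2$ such that $f_i\le p/16$ for all $i$. Suppose that $N$ points of $\delta'$ are $2^{-k}$-separated and satisfy $F_{pk}\ge pk/8$. Summing \eqref{sieve} for $f_i$ over $k\le i<pk$ gives $Npk/16\le CN^{2/3}pk$. So $N\le N_0$, where $N_0$ is independent of $k\ge1$. In particular, the set
$$
\mathcal E=\{\mu\in\delta':F_k(\mu)\ge k/8\text{ for all large }k\}
$$
is finite. By \eqref{meas2} it contains all atoms of $\rho$.

3. It remains to show that a singular continuous $\rho$ satisfying \eqref{meas2} is zero. Let $\Sigma_j$ be the union of the dyadic intervals $\Delta$ of length $2^{-p^j}$ with $\rho(\Delta)\ge|\Delta|^{1/2}$. For large $j$, \eqref{meas2} shows that each of them contains a point of $\delta'$ where $F_{p^j}\ge p^j/8$. By Step~2, $\Sigma_{j+1}$ is covered by $2N_0$ dyadic intervals of length $2^{-p^j}$. Since $\rho$ is continuous, $\rho(\Sigma_j)\to0$.

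By \eqref{sieve}, the set $X_k=\{\mu\in\delta':f_k(\mu)\ge k^{-2}\}$ is covered by $Ck^6$ dyadic intervals of length $2^{-k}$. A dyadic interval of length $2^{-p^j}$ outside $\Sigma_j$ has measure less than $2^{-p^j/2}$. Hence
$$
\rho(\Sigma_{j+1}\setminus\Sigma_j)+\sum_{p^j\le k<p^{j+1}}\rho(X_k\setminus\Sigma_j)\le Cp^{7j}2^{-p^j/2}.
$$
A singular measure has infinite derivative at $\rho$-a.e.\ point. At such a point $\sum f_k=\infty$ by \eqref{meas2}, so the point lies in infinitely many $X_k$. Thus for all large $j_0$,
$$
\rho(\delta')\le\rho(\Sigma_{j_0})+C\sum_{j\ge j_0}p^{7j}2^{-p^j/2},
$$
and the right side tends to zero.
\end{proof}

\section{A model operator and its perturbations}\label{s4}

Here we associate a system with every small perturbation of a certain convolution operator. The main result of the section is Theorem~\ref{model}.

\subsection{The model operator}
Put $\cL=L^2(\R;\mathcal K\oplus\mathcal K)$ and $\cL_b=e^{b|x|}\cL$ for $b\in\R$. The spaces $\cL_b$ and $\cL_{-b}$ are dual to each other. We always write $t=e^{-x}$. For a $C^1$ function $p(t)$ whose values are bounded operators in $\mathcal K$, let $\sQ[p]$ be multiplication by $\left(\begin{smallmatrix}0&p(t)\\ p(t)^*&0\end{smallmatrix}\right)$. Let $\sN[p]$ be the integral operator with kernel
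$$
\sN[p](x,x')=\frac{\sqrt{ts}}{i}
\begin{pmatrix}
\frac{p(t)-p(s)^*}{t+s}&\frac{p(t)-p(s)}{t-s}\\[4pt]
\frac{p(s)^*-p(t)^*}{t-s}&\frac{p(s)-p(t)^*}{t+s}
\end{pmatrix},\qquad s=e^{-x'}.
$$
Both operators are real-linear in $p$, and a dilation of the argument of $p$ corresponds to a translation in $x$. With $\langle p\rangle(t)=\|p(t)\|+t\|p'(t)\|$, we have
\begin{equation}\label{kernel}
\|\sN[p](x,x')\|\le Ce^{-|x-x'|/3}\sup\langle p\rangle,
\end{equation}
where the supremum is over the interval between $t$ and $s$.

Fix a real $\varkappa\ne0$ and a compact operator $p_0$ such that $\Im p_0\ge0$ and $V_0+p_0$ is invertible. Our model is
$$
\sA_0(z)=\sY^{-1}-z^{-1}\sN[p_0],\qquad\sY^{-1}=-2\pi\varkappa^{-1}\sQ[V_0+p_0].
$$
The kernel of $\sN[p_0]$ is $\Im p_0/\cosh\frac{x-x'}2$ in each of the two components. Let $\sC$ act as $(2\pi\Im p_0)^{1/2}$ in each component, and let $\sK=\sC\sY\sC$. Then $\sA_0(z)$ is the Fourier multiplier with symbol
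\begin{equation}\label{symbol}
\mathsf a(\tau)=\sY^{-1}-\frac{\sC^2}{z\cosh\pi\tau},\qquad
\mathsf a(\tau)^{-1}=\sY+\sY\sC(z\cosh\pi\tau-\sK)^{-1}\sC\sY.
\end{equation}
The operator $\sK$ is compact and self-adjoint. If $p_0=T(\lambda+i0)$, then $\sK$ is off-diagonal, with entries $-\varkappa FYF$ and its adjoint. Its non-zero eigenvalues are then the non-zero numbers among $\pm\frac12|\varkappa||\sigma_n(\lambda)-1|$.

Let $\mu_0\ne0$ be a real point outside the spectrum of $\sK$. Let $d_1,\dots,d_m$ be the eigenvalues of $\sK$ with $d_j/\mu_0>1$, and let $e_j$ be orthonormal eigenvectors. For $z$ near $\mu_0$ define holomorphic functions $k_j(z)$ by
$$
z\cosh\pi k_j(z)=d_j,\qquad\mu_0k_j(\mu_0)<0.
$$
Then $k_j'(\mu_0)>0$. The functions
$$
\psi_j^\pm(x)=(-\pi z\sinh\pi k_j)^{-1/2}e^{\pm ik_jx}\,\sY\sC e_j
$$
are annihilated by $\sA_0(z)$. Put $\Psi_0(z)\alpha=\sum_j(\alpha_j^+\psi_j^++\alpha_j^-\psi_j^-)$ and $k=\diag(k_j)$. Choose $h\in(0,1]$ such that
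\begin{equation}\label{step}
e^{ihk_j(\mu_0)}\ne e^{-ihk_{j'}(\mu_0)}\quad\text{for all }j,j'.
\end{equation}
Every small $h$ will do. Let $(Uu)(x)=u(x-h)$, and write $W_n=U^{-n}WU^n$ for an operator $W$ in $\cL$.

\subsection{Transfer matrices}
For $0<\nu\le1/24$ introduce a strong and a weak norm:
$$
\|W\|_*=\sup_{x,x'\in\R}e^{4\nu|x-x'|}\|\chi_xW\chi_{x'}\|,\qquad
|W|=\sup_{x,x'\in\R}e^{4\nu|x-x'|-\nu|x|}\|\chi_xW\chi_{x'}\|.
$$
The first is translation invariant, and $|W_1|\le C|W|$. By the Schur test, $C\|W\|_*$ bounds the norms of $W$ in $\cL_b$ and in $e^{bx}\cL$ for $|b|\le2\nu$, and the norm of $[W,\chi_+]:\cL_{2\nu}\to\cL_{-2\nu}$. Similarly,
\begin{equation}\label{weak}
\|W\|_{\cL_\nu\to\cL_{2\nu}}+\|[W,\chi_+]\|_{\cL_\nu\to\cL_{-\nu}}\le C|W|.
\end{equation}
For functions of $z$ and $W$ we put $F^\sharp[z,W]=F[\bar z,W^*]^*$.

\begin{theorem}\label{model}
For every sufficiently small $\nu$ there are $\eps>0$ and bounded holomorphic functions $\Psi[z,W]:\C^{2m}\to\cL_\nu$ and $\cM[z,W]:\C^{2m}\to\C^{2m}$, defined for $|z-\mu_0|<\eps$ and $\|W\|_*<\eps$, with the following properties. Here $\sB=\sA_0(z)+W$.
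\begin{enumerate}[\rm(i)]
\item $\sB$ is invertible in $e^{-\nu x}\cL$, and $\Psi$ is an isomorphism onto the kernel of $\sB$ in $\cL_\nu$, with uniform bounds.
\item $-i\Psi^\sharp[\sB,\chi_+]\Psi=J$.
\item $U^{-1}\Psi[z,W]=\Psi[z,W_1]\cM[z,W]$, $\ \cM^\sharp J\cM=J$ and $\|\cM^{\pm1}\|\le e^{\nu h/8}$.
\item $\Psi[z,0]=\Psi_0(z)$ and $\cM[z,0]=\diag(e^{ihk},e^{-ihk})$.
\item The functions $\cM$ and $\Psi:\C^{2m}\to\cL_{2\nu}$ are Lipschitz in $W$ with respect to the weak norm, uniformly in $z$. Moreover,
$$
\|[J,\cM[z,W]]\|\le C|W_1-W|.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $W=0$. Choose $\nu$, and then $\eps$, so small that the only poles of $\mathsf a^{-1}$ in the strip $|\Im\tau|\le2\nu$ are $\pm k_j$, and $|\Im k_j|<\nu/2$. By \eqref{symbol} this is possible, the poles are simple, and $\mathsf a^{-1}$ is bounded away from them. So $\sA_0$ has bounded inverses $\sG_\pm$ in $e^{\pm bx}\cL$ for $\nu\le b\le2\nu$, consistent for different $b$. The operator $\sG=\sG_+\chi_++\sG_-\chi_-$ is a bounded right inverse of $\sA_0$ in $\cL_\nu$ and in $\cL_{2\nu}$.

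If $u\in\cL_\nu$ and $\sA_0u=0$, then $g=\sA_0\chi_+u=-\sA_0\chi_-u=[\sA_0,\chi_+]u$ lies in $\cL_{-2\nu}$, and $u=(\sG_+-\sG_-)g$. The residue theorem and \eqref{symbol} show that $u\in\Ran\Psi_0$.

Let $z$ be real, and let $u=e^{i\tau_1x}f_1$ and $v=e^{i\tau_2x}f_2$ be two of the functions $\psi_j^\pm$. The Fourier transform $\int e^{-i\tau x}(\sA_0\chi_+u)(x)\,dx$ equals $-i\mathsf a(\tau)f_1/(\tau-\tau_1)$. Hence $-i([\sA_0,\chi_+]u,v)$ is zero if $\tau_1\ne\tau_2$, and is $-(\mathsf a'(\tau_1)f_1,f_2)$ if $\tau_1=\tau_2$. Since
$$
-(\mathsf a'(\pm k_j)\sY\sC e_j,\sY\sC e_{j'})=\mp\pi z\sinh(\pi k_j)\,\delta_{jj'},
$$
we obtain (ii) for $\Psi_0$. It extends to complex $z$ by analyticity.

2. For small $W$ put, provisionally, $\Psi=(I+\sG W)^{-1}\Psi_0$. As $\sB=\sA_0(I+\sG W)$, property (i) holds. Omitting $z$, we have
$$
\Psi[W]-\Psi[W']=(I+\sG W)^{-1}\sG(W'-W)\Psi[W'],
$$
so $\Psi$ is Lipschitz in the sense of (v), by \eqref{weak}.

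The operators $U^{-1}\Psi[W]$ and $\Psi[W_1]$ have the same range, so the first identity in (iii) defines $\cM$. Explicitly, $\cM=(\Pi\Psi[W_1])^{-1}\Pi U^{-1}\Psi[W]$, where $\Pi:\cL_{2\nu}\to\C^{2m}$ is a fixed bounded left inverse of $\Psi_0(\mu_0)$. Thus $\cM$ is holomorphic and Lipschitz. By \eqref{weak}, the same is true of
$\wt J=-i\Psi^\sharp[\sB,\chi_+]\Psi=\wt J^\sharp$.
Since $\sB\Psi=0$ and $\Psi^\sharp\sB=0$, we may replace $\chi_+$ here by $\chi_{>h}$. This gives $\cM^\sharp\wt J[W_1]\cM=\wt J[W]$.

3. Replacing $\Psi$ by $\Psi Q$, where $Q=Q[z,W]$ is a matrix, changes $\wt J$ into $Q^\sharp\wt JQ$ and $\cM$ into $Q[W_1]^{-1}\cM Q[W]$. We do this twice, decreasing $\eps$ as needed. Each time $Q$ is holomorphic and Lipschitz, and $Q[z,0]=I$.

First take $Q=(J\wt J)^{-1/2}$. This makes $\wt J=J$, and hence $\cM^\sharp J\cM=J$.

Next let $P$ be the Riesz projection of the new $\cM$ corresponding to its eigenvalues near the points $e^{ihk_j(\mu_0)}$. By \eqref{step}, it is close to $P_0=(I+J)/2$. Since $J\cM^\sharp J=\cM^{-1}$, we have $JP^\sharp J=P$. The standard intertwining matrix (see \cite[\S I.4.6]{Kato})
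$$
Q=\big(PP_0+(I-P)(I-P_0)\big)\big(I-(P-P_0)^2\big)^{-1/2}
$$
satisfies $QP_0=PQ$ and $JQ^\sharp J=Q^{-1}$. So (ii) is preserved. The matrix $Q[W]^{-1}\cM Q[W]$ commutes with $J$ and differs from $Q[W_1]^{-1}\cM Q[W]$ by $O(|W_1-W|)$. This proves (v). The bound on $\cM^{\pm1}$ holds for small $\eps$ because $\cM[\mu_0,0]$ is unitary.
\end{proof}

Put $M_n=\cM[z,W_n]$. If $\alpha_{n+1}=M_n\alpha_n$ and $u=\Psi[z,W]\alpha_0$, then $U^{-n}u=\Psi[z,W_n]\alpha_n$. Thus $|\alpha_n|$ is comparable to $\|e^{-\nu|x-nh|}u\|$, and it is at least $e^{-\nu hn/8}|\alpha_0|$. It follows that
\begin{equation}\label{decay}
\chi_+u\in\cL\iff(\alpha_n)\in\ell^2,\qquad\chi_+u\in\cL_{-\nu}\iff\alpha_0=0.
\end{equation}

We also need a stability estimate. Let $M_n'$ correspond to $W'$, and suppose that $|W_n-W_n'|\le Be^{-\nu h(N-n)}$ for $0\le n<N$. Then
\begin{equation}\label{stab}
\|M_{0,N}'M_{0,N}^{-1}-I\|=\Big\|\sum_{n<N}M_{n+1,N}'(M_n'-M_n)M_{n,N}^{-1}\Big\|\le CB
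\end{equation}
by (iii) and (v).

\subsection{Channels}
Let $W(z)=W^\sharp(z)$ be holomorphic in a fixed disc about $\mu_0$. If $\sup\|W(z)\|_*$ is small enough, then $M_n(z)=\cM[z,W_n(z)]$ is a system on a rectangle $\cO\ni\mu_0$ independent of $W$, and
\begin{equation}\label{coupling}
v_n\le C\sup_z|W_{n+1}(z)-W_n(z)|.
\end{equation}
Only the inequality in \eqref{sys} needs comment. Its left side vanishes for $y=0$. For $W=0$ and $z=\mu_0$, its derivative in $y$ is $2h\diag(k',k')>0$. By Cauchy's estimates, this derivative stays uniformly positive for small $W$ and for $z$ near $\mu_0$.

In this situation we call $\sB(z)=\sA_0(z)+W(z)$, together with $\Psi(z)=\Psi[z,W(z)]$ and the system $M_n$, a \emph{channel}. For $b>0$ we also regard the triple $b^{-1}\sB(z/b)$, $b^{1/2}\Psi(z/b)$, $M_n(z/b)$ as a channel. It corresponds to the jump $b\varkappa$ and again satisfies (i), (ii) and \eqref{decay}.

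\section{A representation for $\DD_\theta$}\label{s5}

In this section $\theta$ is piecewise continuous, all its jump points are regular, and $\mu_0\ne0$ is real. We express the spectral measure of $\DD_\theta$ near $\mu_0$ through reflection coefficients.

\subsection{The operator $\sA(z)$}
Let $\lambda_1,\dots,\lambda_L$ be finitely many jump points, including all those with $|\varkappa_\ell|\ge|\mu_0|/8$. For $\ell\le L$ choose a real Borel function $\kappa_\ell$ on $(0,1]$ such that $\kappa_\ell$ and $1/\kappa_\ell$ are bounded and $\kappa_\ell(+0)=\varkappa_\ell$. Put
\begin{equation}\label{thetal}
\theta_\ell(\lambda_\ell+\lambda)=\frac1\pi\int_0^1\frac{\lambda\,\kappa_\ell(t)}{\lambda^2+t^2}\,dt
=\frac{\sign\lambda}{2\pi}\int_0^\infty\frac{\kappa_\ell(e^{-x})\,dx}{\cosh(x+\log|\lambda|)}.
\end{equation}
This function is smooth except for the jump $\varkappa_\ell$ at $\lambda_\ell$, and it vanishes at infinity. For $x>0$ and $t=e^{-x}$ define $p_\ell(t)=T(\lambda_\ell+it)$ and
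$$
(Z_\ell f)(x)=\sqrt t\begin{pmatrix}GR_0(\lambda_\ell+it)f\\ GR_0(\lambda_\ell-it)f\end{pmatrix},\qquad
\cY_\ell^{-1}=-\frac{2\pi}{\kappa_\ell(t)}\sQ[V_0+p_\ell].
$$
The operators $\cY_\ell^{\pm1}$ are bounded because $\lambda_\ell$ is regular. With the projections $\chi_k$ in $\cH$ taken relative to $\lambda_\ell$, estimate \eqref{carleson} gives
\begin{equation}\label{Zloc}
\|\chi_jZ_\ell\chi_k\|\le Ce^{-|j-k|/2},\qquad\|Z_{\ell'}\chi_k\|\le Ce^{-k/2}\quad(\ell'\ne\ell).
\end{equation}
Each $\chi_jZ_\ell$ is compact. The function $\theta_\ell(H)$ is the strongly convergent integral of $(2\pi)^{-1}\kappa_\ell(t)\big(R(\lambda_\ell+it)+R(\lambda_\ell-it)\big)$ over $(0,1)$, and similarly for $H_0$. So \eqref{res} and the Hilbert identity yield
$$
\DD_{\theta_\ell}=Z_\ell^*\cY_\ell Z_\ell,\qquad Z_\ell Z_\ell^*=\sN[p_\ell]\quad\text{in }\chi_+\cL.
$$

The function $\eta=\theta-\sum_{\ell\le L}\theta_\ell$ has only jumps smaller than $|\mu_0|/8$. Off the jump points, it is within $|\mu_0|/4$ of a continuous function with limits at $\pm\infty$. Hence the essential norm of $\DD_\eta$ is at most $|\mu_0|/2$. Let $P$ be the orthogonal projection onto the finite-dimensional space $\Ker(\DD_\eta-\mu_0)$, and let $D_1=\DD_\eta-P$. Then $R_1(z)=(D_1-z)^{-1}$ is holomorphic near $\mu_0$. Set
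$$
\cG=\Ran P\oplus(\chi_+\cL)^L,\quad Z=(P,Z_1,\dots,Z_L)^\top,\quad\cY=\diag(I,\cY_1,\dots,\cY_L),
$$
and $\cG_b=\Ran P\oplus(\chi_+\cL_b)^L$. We regard $\Ran P$ as located at $x=0$. Then $\DD_\theta=D_1+Z^*\cY Z$. Put
$$
\sA(z)=\cY^{-1}+ZR_1(z)Z^*.
$$
For $z$ near $\mu_0$, the map $\cY Z$ is a bijection of $\Ker(\DD_\theta-z)$ onto $\Ker\sA(z)$. For non-real $z$ the operator $\sA(z)$ is invertible in $\cG$, and
\begin{equation}\label{krein}
(\DD_\theta-z)^{-1}=R_1(z)-R_1(z)Z^*\sA(z)^{-1}ZR_1(z).
\end{equation}

\begin{lemma}\label{blocks}
Relative to each $\lambda_\ell$, the operator $P$ is negligible and $R_1(z)$ is local. Up to a negligible operator, $\sA(z)$ is the direct sum of the local operators
\begin{equation}\label{Al}
\sA_\ell(z)=\cY_\ell^{-1}-z^{-1}\sN[p_\ell]+z^{-1}Z_\ell D_1R_1(z)Z_\ell^*.
\end{equation}
All bounds are uniform in $z$ near $\mu_0$.
\end{lemma}

\begin{proof}
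By Lemma~\ref{local}, the resolvent of $\DD_\eta$ is local, and hence so is the Riesz projection $P$. Its range is spanned by finitely many vectors $Pf$ with $f\in\Ran\chi_j$. Thus $P$ is negligible, and $D_1$ and $R_1$ are local. The diagonal blocks of $\sA$ are \eqref{Al}, since $zR_1=D_1R_1-I$. For $\ell\ne\ell'$, \eqref{Zloc} gives $\|\chi_jZ_\ell R_1Z_{\ell'}^*\|\le Ce^{-cj}$, and symmetrically $\|Z_\ell R_1Z_{\ell'}^*\chi_k\|\le Ce^{-ck}$. So these blocks are negligible, as are the blocks containing $P$.
\end{proof}

\subsection{The spectral measure}
Let $\nu$ be small compared with the decay rates in Lemma~\ref{blocks}. Denote by $\cH_-$ the space of $f\in\cH$ such that $\sum_je^{2\nu j}\|\chi_jf\|^2<\infty$ relative to each $\lambda_\ell$, $\ell\le L$. It is dense in $\cH$. By \eqref{Zloc} and Lemma~\ref{blocks}, the maps $R_1:\cH_-\to\cH_-$, $Z:\cH_-\to\cG_{-\nu}$ and $Z^*:\cG_{-\nu}\to\cH_-$ are bounded.

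\begin{theorem}\label{glue}
Let $\sB_1,\dots,\sB_L$ be channels with this $\nu$, defined on a rectangle containing $\mu_0$. Suppose that the operators
\begin{equation}\label{match}
\sA_\ell(z)-\chi_+\sB_\ell(z):\chi_+\cL_\nu\to\chi_+\cL_{-\nu}
\end{equation}
are bounded uniformly in $z$. Let $r$ be the direct sum of the reflection coefficients. Then on a smaller rectangle $\cO\ni\mu_0$, with $\delta=\cO\cap\R$, the following holds.
\begin{enumerate}[\rm(i)]
\item For a.e.\ $\mu\in\delta$, the multiplicity of the a.c.\ spectrum of $\DD_\theta$ is the rank of $I-r(\mu+i0)^*r(\mu+i0)$.
\item If $f\in\cH_-$, $z\in\cO_+$ and $\Re z$ stays in a compact subset of $\delta\setminus\{\mu_0\}$, then
$$
|((\DD_\theta-z)^{-1}f,f)|\le C(1-\|r(z)\|)^{-1}.
$$
\item The eigenvalues of $\DD_\theta$ in $\delta$ have finite multiplicities.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $\sB$ and $\Psi$ denote the direct sums over the channels, and let $m$ be the size of $r$. We say that $u\in\cG_\nu$ has \emph{amplitude} $\alpha\in\C^{2m}$ if $u-\chi_+\Psi(z)\alpha\in\cG_{-\nu}$. By \eqref{decay}, the amplitude is unique.

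We claim that $u$ has an amplitude if and only if $\sA u\in\cG_{-\nu}$. Extend $u$ by zero to $x<0$; its component in $\Ran P$ plays no role. By \eqref{match} and Lemma~\ref{blocks}, the operator $\sB\chi_+-\sA$ takes functions growing like $e^{\nu x}$ to functions decaying like $e^{-\nu|x|}$. So $\sA u\in\cG_{-\nu}$ is equivalent to $\sB u\in\cL_{-\nu}^L$. This holds for $u=\chi_+\Psi\alpha$, since then $\sB u=[\sB,\chi_+]\Psi\alpha$. Conversely, if it holds, solve $\sB u'=\sB u$ in $e^{-\nu x}\cL^L$. Then $u-u'=\Psi\alpha$ for some $\alpha$, and this proves the claim.

For real $z$ we have Green's formula
\begin{equation}\label{green}
2\Im(\sA u,u)=(J\alpha,\alpha).
\end{equation}
Indeed, by symmetry, neither the decaying part of $u$ nor the operator $\sA-\chi_+\sB\chi_+$ contributes to $(\sA u,u)-(u,\sA u)$. What remains is $([\sB,\chi_+]\Psi\alpha,\Psi\alpha)=i(J\alpha,\alpha)$.

2. Consider the holomorphic family $\wh\sA(z):\cG_{-\nu}\oplus\C^m\to\cG_{-\nu}$ given by
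$$
\wh\sA(z)(u,\alpha^+)=\sA(z)\big(u+\chi_+\Psi(z)(\alpha^+,0)\big).
$$
For $u\in\cG_{-\nu}$, the invertibility of $\sB$ and the identity $u=\cY\sA u-\cY ZR_1Z^*u$ give
$$
\|u\|_{\cG_{-\nu}}\le C\|\sA u\|_{\cG_{-\nu}}+C\|u\|_\cG\le C\|\sA u\|_{\cG_{-\nu}}+C\|Z^*u\|_\cH.
$$
The map $Z^*:\cG_{-\nu}\to\cH$ is compact. So $\sA$, as an operator in $\cG_{-\nu}$, has closed range and finite-dimensional kernel, and the same is true of $\wh\sA$. Every element of $\Ker\sA$ in $\cG$ has an amplitude, and (iii) follows.

For $z\in\cO_+$, a function with amplitude $\alpha$ lies in $\cG$ exactly when $\alpha^-=r\alpha^+$, and $\sA(z)$ is invertible in $\cG$. Hence $\wh\sA(z)$ becomes bijective if $(\alpha^+,0)$ is replaced by $(\alpha^+,r\alpha^+)$. This change has finite rank. By continuity of the index, $\wh\sA(z)$ is Fredholm of index zero for all $z$.

If $\mu$ is real and $\wh\sA(\mu)(u,\alpha^+)=0$, then $\alpha^+=0$ by \eqref{green}, and so $u\in\Ker\sA(\mu)$. Thus $\wh\sA(\mu)$ is invertible whenever $\mu$ is not an eigenvalue of $\DD_\theta$. By the analytic Fredholm theorem, we can shrink $\cO$ so that $\wh\sA(z)$ is invertible on $\overline\cO\setminus\{\mu_0\}$.

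For these $z$, the equation $\sA(z)u=g\in\cG_{-\nu}$ has exactly one solution in $\cG_\nu$ with prescribed $\alpha^-$. It depends holomorphically on $z$, and
\begin{equation}\label{bc}
\alpha^+=s(z)\alpha^-+\Gamma(z)g
\end{equation}
for some linear maps $s$ and $\Gamma$. By \eqref{green}, $s$ is unitary on the real axis. By construction $\Gamma$ is surjective, and $\Gamma\sA u=0$ for $u\in\cG_{-\nu}$.

3. For $z\in\cO_+$, the matrix $I-sr$ is invertible, since a vector in its kernel would produce an element of $\Ker\sA(z)$ in $\cG$. The function $u=\sA(z)^{-1}g$ has amplitude
\begin{equation}\label{ampl}
\alpha^+=(I-sr)^{-1}\Gamma g,\qquad\alpha^-=r\alpha^+.
\end{equation}
For $f\in\cH_-$ put $g(z)=ZR_1(z)f$. By \eqref{krein},
$$
((\DD_\theta-z)^{-1}f,f)=(R_1(z)f,f)-(\sA(z)^{-1}g(z),g(\bar z)).
$$
In the region described in (ii), this is bounded by $C+C\|(I-sr)^{-1}\|$, and $\|s\|\le1+C_1y$. This proves (ii) at the points where $1-\|r\|\ge2C_1y$. At the other points, (ii) follows from the trivial bound $\|f\|^2/y$.

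4. Away from $\mu_0$, the function $\det(I-sr)$ is bounded, holomorphic and non-zero in $\cO_+$. Its boundary values are therefore non-zero a.e. So for a.e.\ $\mu$ we can pass to the limit in \eqref{ampl}, and \eqref{green} gives
$$
2\Im((\DD_\theta-\mu-i0)^{-1}f,f)=((I-r^*r)\alpha^+,\alpha^+),\qquad\alpha^+=(I-sr)^{-1}\Gamma ZR_1f.
$$
Since $\cH_-$ is dense, the rank of this quadratic form in $f$ is, for a.e.\ $\mu$, the multiplicity of the a.c.\ spectrum. The map $f\mapsto\alpha^+$ is onto $\C^m$, because for $f=Z^*u$ with $u\in\cG_{-\nu}$ we have $\Gamma ZR_1f=\Gamma(\sA-\cY^{-1})u=-\Gamma\cY^{-1}u$. This proves (i).
\end{proof}

\section{Spectral theory of $\DD_\theta$}\label{s6}

We state the three main theorems in Subsection~\ref{s61} and prove them in turn.

\subsection{Main results}\label{s61}
Assertions (A) and (B) were formulated in the Introduction. The first theorem imposes conditions only at the jump points, with no uniformity in $\ell$.

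\begin{theorem}\label{main1}
Let $\theta$ be piecewise continuous, and let all its jump points $\lambda_\ell$ be regular. Put $\omega_j^{(\ell)}=\omega_j(\theta,\lambda_\ell)+\omega_j(T,\lambda_\ell)$.
\begin{enumerate}[\rm(i)]
\item If $\sum_j(\omega_j^{(\ell)})^2<\infty$ for each $\ell$, then {\rm(A)} holds.
\item If for each $\ell$ either $\sum_j\omega_j^{(\ell)}<\infty$ or $\omega_j^{(\ell)}=O(1/j)$, then {\rm(B)} holds as well.
\end{enumerate}
\end{theorem}

In the smooth setting of \cite{PY}, the terms $\omega_j(T,\lambda_\ell)$ are exponentially small (Subsection~\ref{s22}). Condition \eqref{log} gives $\omega_j(\theta,\lambda_\ell)=O(j^{-\beta_0})$. So (A) holds for $\beta_0>1/2$ and (B) for $\beta_0\ge1$. For functions of bounded variation, $\sum_j\omega_j(\theta,\lambda_\ell)<\infty$, and both assertions hold.

\begin{theorem}\label{main2}
Let $H_0$ be self-adjoint and let $V=V^*$ be trace class. There is a set $\Lambda\subset\R$ of full Lebesgue measure such that the following holds for every piecewise continuous $\theta$ whose jump points lie in $\Lambda$.
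\begin{enumerate}[\rm(i)]
\item If $\sum_j\omega_j(\theta,\lambda_\ell)^2<\infty$ for each $\ell$, then {\rm(A)} holds.
\item If $\theta(\lambda_\ell\pm t)-\theta(\lambda_\ell\pm0)=O(t^{\gamma_\ell})$ with some $\gamma_\ell>0$ for each $\ell$, then {\rm(B)} holds as well.
\end{enumerate}
In particular, {\rm(A)} and {\rm(B)} hold for $E(-\infty,\lambda)-E_0(-\infty,\lambda)$ for all $\lambda\in\Lambda$.
\end{theorem}

The last theorem shows that the ranges of $\beta_0$ found above are exact.

\begin{theorem}\label{main3}
Let $0$ be a regular point, let $T'(it)=O(t^{\gamma-1})$ as $t\to+0$ for some $\gamma>0$, and let $S(0)-I$ have rank one. Among the functions $\theta$ that vanish at infinity and are smooth except for a unit jump at $0$, there are:
\begin{enumerate}[\rm(i)]
\item one satisfying \eqref{log} with $\beta_0=1/2$, for which $\DD_\theta$ has no a.c.\ spectrum;
\item one satisfying \eqref{log} with every $\beta_0<1$, for which the eigenvalues of $\DD_\theta$ are dense in an interval.
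\end{enumerate}
\end{theorem}

These hypotheses, as well as those of \cite{PY}, hold when $H_0$ is multiplication by $\lambda$ in $L^2(-1,1)$ and $V=(\cdot,1)1$. In this case $S(0)=(1-i\pi)/(1+i\pi)$.

\subsection{Proof of Theorem~\ref{main1}}
Let $\mu_0$ be a real point which is not a threshold. In Section~\ref{s5} choose $\kappa_\ell(t)=\theta(\lambda_\ell+t)-\theta(\lambda_\ell-t)$ for small $t$, and $\kappa_\ell(t)=\varkappa_\ell$ otherwise. Fix $\ell\le L$ and put
$$
w(x)=\sum_{j\ge0}\big(\omega_j^{(\ell)}+e^{-j}\big)(1+|x-j|)^{-2}.
$$
For any $h>0$, the sequence $w(nh)$ is in $\ell^2$, is in $\ell^1$, or is $O(1/n)$ whenever $\omega^{(\ell)}$ has the same property.

We have $|\kappa_\ell(e^{-x})-\kappa_\ell(e^{-x'})|\le Cw(x)(1+|x-x'|)^3$. By \eqref{thetal}, $\theta_\ell(\lambda_\ell\pm t)=\pm\frac12\kappa_\ell(t)+O(w(x))$, and so
$$
(\theta-\theta_\ell)(\lambda_\ell\pm t)=\tfrac12\big(\theta(\lambda_\ell+t)+\theta(\lambda_\ell-t)\big)+O(w(x)).
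$$
The other functions $\theta_{\ell'}$ are smooth near $\lambda_\ell$. Hence the oscillation of $\eta$ on $\Delta_j\cup\Delta_{j+1}$ is at most $Cw(j)$. By Lemmas~\ref{local} and~\ref{blocks}, the last term in \eqref{Al} is $O(w)$.

Take the model $\sA_0$ with $\varkappa=\varkappa_\ell$ and $p_0=T(\lambda_\ell+i0)$. Take $\nu$ small, the same for all $\ell$, and put
$$
W(z)=\chi_{>x_0}\big(\sA_\ell(z)-\sA_0(z)\big)\chi_{>x_0}.
$$
As $x\to\infty$ we have $\kappa_\ell\to\varkappa_\ell$, $\langle p_\ell-p_0\rangle\to0$ and $w\to0$. By \eqref{kernel}, $\sup_z\|W(z)\|_*\to0$ as $x_0\to\infty$. So $\sB_\ell=\sA_0+W$ is a channel for large $x_0$. The operator \eqref{match} is local and its part in $x,x'>x_0$ vanishes. It is therefore negligible with a rate independent of $\nu$, and Theorem~\ref{glue} applies.

Applying \eqref{kernel} to $p_\ell(e^{-h}t)-p_\ell(t)$, and using the bound on the increments of $\kappa_\ell$, we see that $W_1-W=O(w)$. The terms created by the cut-off at $x_0$ are negligible. By \eqref{coupling},
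$$
v_n\le Cw(nh).
$$

Since $a_{n\ell}\le|\varkappa_\ell|$, the size $m$ of the matrix $r$ is the number of all pairs $(n,\ell)$ with $a_{n\ell}>|\mu_0|$. In case (i), Lemma~\ref{entropy} and Theorem~\ref{glue}(i) show that the a.c.\ spectrum has multiplicity $m$ a.e.\ near $\mu_0$. As $\mu_0$ is arbitrary, (A) follows.

In case (ii), let $\delta'\subset\delta$ be a compact interval with $\mu_0$ in its interior, and let $f\in\cH_-$. By Theorem~\ref{glue}(ii), the spectral measure of $f$ for $\DD_\theta$, restricted to any compact subset of $\delta'\setminus\{\mu_0\}$, satisfies \eqref{meas}. By Lemma~\ref{coulomb}, the singular spectrum of $\DD_\theta$ in $\delta'$ is carried by the finite set $\mathcal E\cup\{\mu_0\}$. Together with Theorem~\ref{glue}(iii), this proves (B). \qed

\subsection{Proof of Theorem~\ref{main2}}
Part (i) follows from Theorem~\ref{main1}(i) and Lemma~\ref{trace}. For part (ii) we need an estimate for almost every position of the jump.

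Fix $\varkappa=\pm1$ and $p_0$, $\mu_0$, $h$, $\nu$ as in Theorem~\ref{model}. For a positive integer $x_0$, $t_0=e^{-x_0}$ and a function $q$ on $(0,t_0]$, put
$$
W[q](z)=-\chi_{>x_0}\big(2\pi\varkappa^{-1}\sQ[q]+z^{-1}\sN[q]\big)\chi_{>x_0}.
$$
By \eqref{kernel}, there are $\eps_1>0$ and a rectangle $\cO\ni\mu_0$, independent of $x_0$, with the following property. If $\sup\langle q\rangle\le3\eps_1$, then $\sA_0+W[q]$ is a channel on $\cO$ and $\|W[q]\|_*\le\eps/2$. Let $\delta=\cO\cap\R$.

Let $\varphi$ be as in Lemma~\ref{trace}, and fix an integer $j$. Let $K$ be the compact set of $\lambda\in[jt_0,(j+1)t_0]$ such that
\begin{equation}\label{cone}
\|T-p_0\|\le\eps_1\ \text{ and }\ |\varphi|\ge t_0\quad\text{on }\ \mathcal C(\lambda)=\{\zeta:|\Re\zeta-\lambda|<3\Im\zeta<9t_0\}.
\end{equation}
Assume that $K$ is not empty, and put
$$
\Omega=\{\zeta:\dist(\Re\zeta,K)<\Im\zeta<t_0\}.
$$
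This is a Jordan domain with rectifiable boundary, and $\overline\Omega\cap\R=K$. For $\zeta\in\overline\Omega$ and $0<t\le t_0$, the disc with centre $\zeta+it$ and radius $\frac12\Im(\zeta+it)$ lies in one of the cones $\mathcal C(\lambda)$, $\lambda\in K$. Hence $q_\zeta(t)=T(\zeta+it)-p_0$ satisfies $\langle q_\zeta\rangle\le3\eps_1$, and $W^\zeta=W[q_\zeta]$ defines a channel.

\begin{lemma}\label{ae}
For a.e.\ $\lambda\in K$, the reflection coefficient of the channel $\sA_0+W^\lambda$ satisfies
\begin{equation}\label{H2}
\sup_{0<y<y_0}\int_{\delta'}(1-\|r(\mu+iy)\|)^{-2}\,d\mu<\infty
\end{equation}
for every compact $\delta'\subset\delta$.
\end{lemma}

\begin{proof}
1. For $\mu\in\delta$, the function $\mathcal F(W)=(\tr M_{0,N}^\sharp M_{0,N})^2$, with $M_n=\cM[\mu,W_n]$, is holomorphic in $\|W\|_*<\eps$. For self-adjoint $W$ it equals $\|M_{0,N}\|_2^4$. Put
$$
\Phi_N(\zeta)=\int_\delta\mathcal F(W^\zeta(\mu))\,d\mu.
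$$
The map $\zeta\mapsto W^\zeta$ is continuous on $\overline\Omega$ in the weak norm, so $\Phi_N$ is continuous on $\overline\Omega$. Inside $\Omega$ this map is harmonic in the strong norm, since it is a bounded real-linear image of the holomorphic map $\zeta\mapsto q_\zeta$. Therefore
\begin{equation}\label{lap}
\Delta_\zeta\mathcal F(W^\zeta)=\sum_{\dot W}\frac{d^2}{d\sigma^2}\mathcal F(W^\zeta+\sigma\dot W)\Big|_{\sigma=0},
\end{equation}
where $\dot W=W[\dot q]$ and $\dot q(t)$ takes the two values $T'(\zeta+it)$ and $iT'(\zeta+it)$. Write $\Im\zeta=t_1=e^{-x_1}$, so that $x_1>x_0$, and put
$$
g(\zeta)=\sup_{0<t\le t_0}(1+t/t_1)^\nu\big(\|T'(\zeta+it)\|+(t+t_1)\|T''(\zeta+it)\|\big).
$$
We claim that
\begin{equation}\label{super}
|\Delta\Phi_N|\le C_0\,g^2\Phi_N\quad\text{in }\Omega,
\end{equation}
with $C_0$ independent of $N$.

2. Fix $\zeta$ and $\mu$; we may assume that $g=g(\zeta)>0$. We have $\langle\dot q\rangle\le ge^{-\nu(x_1-x)_+}$. So for complex $\sigma$ with $|\sigma|\le c/g$, the operator $W=W^\zeta+\sigma\dot W$ has $\|W\|_*<\eps$, and \eqref{kernel} gives
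\begin{equation}\label{past}
|W_n-W_n^\zeta|\le Ce^{-\nu(x_1-nh)_+}.
\end{equation}
Further, $t\|q_\zeta'(t)\|$ and $|\sigma|t\|\dot q'(t)\|$ are at most $C\min(1,t/t_1)$. Apply \eqref{kernel} to the differences $q(e^{-h}t)-q(t)$ for $q=q_\zeta$ and $q=\dot q$. Since the cut-off is at $x_0<x_1$, we get
\begin{equation}\label{future}
|W_{n+1}-W_n|\le Ce^{-\nu(nh-x_1)_+}.
\end{equation}

Let $n_1=\min(N,\lfloor x_1/h\rfloor)$, and indicate the dependence of the matrices on $\sigma$. By \eqref{past} and \eqref{stab}, $\|M_{0,n_1}(\sigma)\|\le C\|M_{0,n_1}(0)\|$. By \eqref{future}, \eqref{almost} and Theorem~\ref{model}(iii), (v), the matrix
$$
M_{n_1,N}^\sharp M_{n_1,N}=I+\sum_{n_1\le n<N}M_{n_1,n}^\sharp(M_n^\sharp M_n-I)M_{n_1,n}
$$
is bounded uniformly in $\sigma$, $\zeta$, $\mu$ and $N$. In particular, $M_{n_1,N}(0)$ and its inverse are bounded. Hence
$$
|\mathcal F(W^\zeta+\sigma\dot W)|\le C\|M_{0,n_1}(0)\|^4\le C\mathcal F(W^\zeta),\qquad|\sigma|\le c/g.
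$$
Cauchy's estimate and \eqref{lap} give \eqref{super}. We also see that $\sup_N\Phi_N(\zeta)<\infty$ for each $\zeta\in\Omega$.

3. By the mean value inequality,
$$
g(\zeta)^2\le C\iint\Big(\frac{\Im\zeta'}{\Im\zeta}\Big)^{2\nu}\frac{\|T'(\zeta')\|^2}{(\Im\zeta')^2}\,dA(\zeta').
$$
Here the integral is over the points $\zeta'$ of $\wt\Omega=\bigcup_{\lambda\in K}\mathcal C(\lambda)$ with $\Im\zeta<2\Im\zeta'$ and $|\Re(\zeta-\zeta')|<\Im\zeta'$. Fubini's theorem, \eqref{cone} and \eqref{LP} yield
\begin{equation}\label{area}
\iint_\Omega g^2\Im\zeta\,dA\le C\iint_{\wt\Omega}\|T'\|^2\Im\zeta\,dA<\infty.
\end{equation}

Let $B_s$ be planar Brownian motion starting at $\zeta_0\in\Omega$, and let $\tau$ be its exit time from $\Omega$. The Green function of $\Omega$ is dominated by that of $\C_+$, which is $O(\Im\zeta)$ away from $\zeta_0$. The function $g$ is locally bounded. So by \eqref{area}, $X=\int_0^\tau g(B_s)^2ds$ has finite expectation. By \eqref{super} and It\^o's formula, the process $\Phi_N(B_s)\exp(-C_0\int_0^sg(B_u)^2du)$, $s<\tau$, is a non-negative local supermartingale. Hence
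$$
\mathbb E\big[\Phi_N(B_\tau)e^{-C_0X}\big]\le\Phi_N(\zeta_0)\le C.
$$
By Fatou's lemma, $\liminf_N\Phi_N(B_\tau)<\infty$ almost surely. On the rectifiable Jordan curve $\partial\Omega$, harmonic measure and arc length have the same null sets, by the theorem of F.~and M.~Riesz. Thus $\liminf_N\Phi_N(\lambda)<\infty$ for a.e.\ $\lambda\in K$.

4. Fix such a $\lambda$ and let $\delta=(\mu_1,\mu_2)$. Since $\|r^N\|$ is subharmonic, so is $-\log(1-\|r^N\|)$. Hence
$$
u_N(z)=|(z-\mu_1)(z-\mu_2)|^2(1-\|r^N(z)\|)^{-2}
$$
is subharmonic in $\cO_+$ and continuous on its closure. It is bounded uniformly in $N\ge1$ on the three non-real sides, because $1-\|r^N\|^2\ge cy$. On $\delta$ we have $u_N\le C\|M_{0,N}\|^4$ by \eqref{tanh}. By the maximum principle, $u_N$ is at most a constant plus the half-plane Poisson integral of $u_N|_\delta$. Therefore $\int_\delta u_N(\mu+iy)\,d\mu\le C+C\Phi_N(\lambda)$. Letting $N\to\infty$ along a suitable subsequence gives \eqref{H2}.
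\end{proof}

We now define $\Lambda$. Fix $\varkappa=\pm1$ and $\nu$ with $1/\nu$ an integer. Consider all pairs $(p_0,\mu_0)$ for which Theorem~\ref{model} holds with this $\nu$ and some $h$. The space of compact operators is separable, so the set of these pairs is covered by countably many of their neighbourhoods $\{p:\|p-p_0\|<\eps_1\}\times\delta$. Letting $\varkappa$, $\nu$, $x_0$ and $j$ vary, we obtain countably many sets $K$. Let $\Lambda$ consist of the points which have the properties listed in Lemma~\ref{trace} and are not exceptional in Lemma~\ref{ae} for any of these sets.

Let $\theta$ be as in (ii), and let $\mu_*$ be a real point which is not a threshold. Apply Section~\ref{s5} at $\mu_*$ with $\kappa_\ell\equiv\varkappa_\ell$. Then $\eta$ is H\"older continuous at each $\lambda_\ell$, $\ell\le L$. By Lemma~\ref{local}, the last term in \eqref{Al} is negligible.

Take $\nu$ small, with $1/\nu$ an integer, and put $\varkappa=\sign\varkappa_\ell$. The pair $(T(\lambda_\ell+i0),\mu_*/|\varkappa_\ell|)$ lies in one of the chosen neighbourhoods. By the existence of non-tangential limits, $\lambda_\ell$ lies in one of the associated sets $K$. Rescale the channel of Lemma~\ref{ae} by $b=|\varkappa_\ell|$. We obtain a channel $\sB_\ell$ near $\mu_*$ which satisfies \eqref{H2} and coincides with $\cY_\ell^{-1}-z^{-1}\sN[p_\ell]$ for $x,x'>x_0$. Thus \eqref{match} is bounded.

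By Theorem~\ref{glue}(ii), for $f\in\cH_-$ the functions $((\DD_\theta-\mu-iy)^{-1}f,f)$ are bounded in $L^2(d\mu)$, uniformly in $y$, on compact subsets of a punctured neighbourhood of $\mu_*$. So the spectrum of $\DD_\theta$ is purely a.c.\ in this punctured neighbourhood. Together with Theorem~\ref{glue}(iii), this gives (B). \qed

\subsection{Proof of Theorem~\ref{main3}}
1. Let $w_n=\frac12(n+1)^{-1/2}$ in part (i). In part (ii) let $w_n=\eps_2(n+2)^{-1}\log(n+2)$ with a small $\eps_2>0$. Given real numbers $|\xi_n|\le w_n$, put $\xi(x)=\xi_n$ on $[n,n+1)$ for $n\ge0$. Define $\theta=\theta_1$ by \eqref{thetal} with $\lambda_1=0$ and $1/\kappa_1(e^{-x})=1+\xi(x)$. Then $\theta(\pm e^{-x})=\pm\frac12+O(w_{\lfloor x\rfloor})$, so $\theta$ has the required regularity.

In Section~\ref{s5} we now have $\eta=0$ and $D_1=0$. Take the model with $\varkappa=1$ and $p_0=T(i0)$, and put $W=\chi_{>x_0}\xi\,\sY^{-1}$. In part (i), $x_0$ is a large integer depending on $\mu_0$ but not on $\xi$. In part (ii), $x_0=0$. Then $\sA_0+W$ is a channel. Since $\langle p_1-p_0\rangle=O(t^\gamma)$, the operator \eqref{match} is bounded for small $\nu$.

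Let $a=\frac12\|S(0)-I\|$. For $|\mu_0|>a$ we have $m=0$, and there is no a.c.\ spectrum near $\mu_0$. From now on let $0<|\mu_0|<a$, so that $m=1$, and assume that $e^{4ik(\mu_0)}\ne1$. This excludes only countably many points. We take $h=1$ and a small interval $\delta\ni\mu_0$.

2. Let $\mu\in\delta$, and consider a solution with $|\alpha_0^+|=|\alpha_0^-|=1$. Then $\phi_n=\alpha_n^-/\alpha_n^+$ has modulus one. Since $|W_n|\le Cw_n$, Theorem~\ref{model}(iv), (v) gives
\begin{equation}\label{phase}
\phi_{n+1}=e^{-2ik}\phi_n+O(w_n).
\end{equation}
It also shows that $u_n=\Psi[\mu,W_n]\alpha_n$ equals $\Psi_0\alpha_n+O(w_n|\alpha_n|)$ in $\cL_{2\nu}$. Hence
$$
\wt\alpha_n:=-i([\sA_0,\chi_+]u_n,\psi^+)=\alpha_n^+(1+O(w_n)).
$$
Using $u_{n+1}=U^{-1}u_n$ and $\sA_0u_n=-W_nu_n$, we find for $n\ge x_0$ that
$$
e^{-ik}\wt\alpha_{n+1}-\wt\alpha_n=i([\sA_0,\chi_0]u_n,\psi^+)=i\xi_n(\chi_0\sY^{-1}u_n,\psi^+).
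$$
The number $(\chi_0\sY^{-1}\psi^+,\psi^+)$ is real. The number $b=b(\mu)=i(\chi_0\sY^{-1}\psi^-,\psi^+)$ is a non-zero multiple of $d_1\int_0^1e^{-2ikx}dx$, so $|b|\ge c$ on $\delta$. Taking logarithms and summing, we obtain for large $N<N'$
\begin{equation}\label{prufer}
\log\frac{|\alpha_{N'}^+|}{|\alpha_N^+|}=\sum_{n=N}^{N'-1}\xi_n\Re(b\phi_n)+O\Big(w_N+\sum_{n=N}^{N'-1}w_n^2\Big).
\end{equation}
All these estimates are uniform in $\mu$, $\xi$ and $\alpha_0$.

3. Take $\alpha_0=(1,1)$. We show that $|\alpha_N^+|$ converges in measure to a finite positive limit on the set $\Sigma=\{\mu\in\delta:|r(\mu+i0)|<1\}$.

For a function $f$ with $|f|\le1$ put $\mathcal P[f]=(1-|f|^2)/|1-f|^2=\Re\frac{1+f}{1-f}$. Let $r_{(N)}$ be the reflection coefficient of the system $(M_{N+n})_{n\ge0}$. Pair $\alpha_n$ with the solutions starting at $(1,r^N)$ and at $(1,r)$, and use the conservation of the $J$-form on the real axis. This gives, a.e.\ on $\delta$,
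$$
\mathcal P[r^N]=|\alpha_N^+|^{-2},\qquad Q_N:=\mathcal P[r]\,|\alpha_N^+|^2=\mathcal P[r_{(N)}\alpha_N^+/\alpha_N^-].
$$
In $\cO_+$ we have $|\alpha_N^+/\alpha_N^-|\le1$ by \eqref{sys}, and $r_{(N)}\to0$ by \eqref{riccati}. So the positive harmonic functions $\mathcal P[r_{(N)}\alpha_N^+/\alpha_N^-]$ and $\mathcal P[r^N]$ converge to $1$ and to $\mathcal P[r]$. Their boundary measures converge vaguely on $\delta$.

Let $K\subset\Sigma$ be a compact set on which $\mathcal P[r]$ is continuous and which is null for the singular part of the boundary measure of $\mathcal P[r]$. Such sets exhaust $\Sigma$ up to a null set. The two vague convergences give
$$
\limsup\int_KQ_N\,d\mu\le|K|,\qquad\limsup\int_KQ_N^{-1}d\mu\le|K|.
$$
Hence $\int_K(Q_N+Q_N^{-1}-2)\,d\mu\to0$. So $Q_N\to1$ in measure on $\Sigma$, as required.

4. We prove (i). Let $\xi_n=\pm w_n$ with independent fair signs. Let $\wt\phi_n$ be the value of $\phi_n$ obtained when all $\xi_j$ with $j\ge n$ are replaced by zero. By \eqref{stab}, $\wt\phi_n=\phi_n+O(w_n)$. For a small $\tau>0$ put $N'=\lfloor(1+\tau^2)N\rfloor$. As $N\to\infty$, the right side of \eqref{prufer} is $X_N+O(\tau^2)+o(1)$, where
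$$
X_N=\sum_{n=N}^{N'-1}\xi_n\Re(b\wt\phi_n)
$$
is a sum of martingale differences.

By \eqref{phase} and $e^{2ik}\ne\pm1$, for large $n$ one of any two consecutive numbers $|\Re(b\wt\phi_n)|$ is at least $c$. So, conditionally on $\xi_0,\dots,\xi_{N-1}$, the second moment of $X_N$ is at least $c\tau^2$. Its fourth moment is at most $C\tau^4$. By the Paley--Zygmund inequality, $|X_N|\ge c\tau$ with conditional probability at least $c$. Fix $\tau$ so small that on this event the left side of \eqref{prufer} has modulus at least $c\tau/2$ for large $N$.

Suppose that the set of pairs $(\mu,\xi)$ with $\mu\in\Sigma$ has positive product measure. It can be approximated in measure by sets depending only on $\mu$ and on finitely many signs. Hence the measure of its intersection with $\{|X_N|\ge c\tau\}$ stays bounded below as $N\to\infty$. This contradicts Step~3. So almost surely $|\Sigma|=0$, and by Theorem~\ref{glue}(i) there is no a.c.\ spectrum in $\delta$. Countably many such intervals cover $[-a,a]$ up to a countable set. This proves (i).

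5. We prove (ii). Choose $\mu_0$ so that, in addition, it is not an eigenvalue of $\DD_\theta$ for $\xi=0$. The operator $\wh\sA(\mu)$ from the proof of Theorem~\ref{glue} depends continuously on $\mu$ and on $\xi\in\ell^\infty$. For small $\delta$ and $\eps_2$ it is therefore invertible for all $\mu\in\delta$ and all $\xi$ in the compact convex set $\Xi=\{|\xi_n|\le w_n\}\subset\ell^\infty$. The unimodular number $s(\mu)$ in \eqref{bc} is then continuous in $\xi$. Take $\alpha_0=(s(\mu),1)$. By \eqref{bc} and \eqref{decay}, $\mu$ is an eigenvalue of $\DD_\theta$ whenever this solution is in $\ell^2$.

Choose distinct points $\mu_1,\mu_2,\dots$ dense in $\delta$, and a constant $B$ with $B|b|^2\ge2$ on $\delta$. Put $f_n^i=\Re\big(b(\mu_i)\phi_n(\mu_i)\big)$. Expand $f_n^if_n^j-\frac12\delta_{ij}|b(\mu_j)|^2$ into products of the phases and their conjugates. By \eqref{phase}, each product is multiplied at the $n$th step by a constant different from $1$, up to an error $O(w_n)$. Summation by parts gives
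$$
\Big|\sum_{n=N}^{N'}\frac1n\Big(f_n^if_n^j-\tfrac12\delta_{ij}|b(\mu_j)|^2\Big)\Big|\le C_{ij}\Big(\frac1N+\sum_{n\ge N}\frac{w_n}n\Big),
$$
uniformly in $\xi\in\Xi$. Choose $1\le n_1<n_2<\cdots$ so that the right side is at most $2^{-i}$ for $N=n_i$ and all $j\le i$. We also let $n_i$ grow so fast that $B\sup|b|\cdot\#\{i:n_i\le n\}\le nw_n$ for all $n$. This is possible because $nw_n\to\infty$.

The formula
$$
\xi\mapsto\xi',\qquad\xi_n'=-\frac Bn\sum_{i:\,n_i\le n}f_n^i\quad(n\ge1),\qquad\xi_0'=0,
$$
defines a continuous map of $\Xi$ into itself. By Schauder's theorem it has a fixed point. For this $\xi$ and each $j$, formula \eqref{prufer} gives
$$
\log|\alpha_N^+(\mu_j)|=-\tfrac12B|b(\mu_j)|^2\log N+O(1).
$$
Thus $|\alpha_N(\mu_j)|=O(1/N)$, and every $\mu_j$ is an eigenvalue of $\DD_\theta$. \qed

\end{document}
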